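\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RD}{{\mathbb{R}^2}}
\newcommand{\ird}{\int_{\RD}}
\newcommand{\cJ}{\mathcal{J}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[Multiplicity for the Chern-Simons-Schr\"odinger equation]{A short proof of multiplicity for the Chern-Simons-Schr\"odinger equation with a general nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Cunha, d'Avenia, Pomponio and Siciliano: if $g$ is an odd nonlinearity of Berestycki-Gallou\"et-Kavian type, then
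\[
-\Delta u+2qu\int_{|x|}^{\infty}\frac{u^2(s)}{s}h_u(s)\,ds+qu\frac{h_u^2(|x|)}{|x|^2}=g(u)\quad\hbox{in }\RD,
\]
with $h_u(r)=\int_0^r su^2(s)\,ds$, has any prescribed number of solutions once $q>0$ is small. The main point is that the truncated energy of $u(e^{-\theta}\cdot)$, increased by $\theta^2$, satisfies the ordinary Palais-Smale condition as a function of $(\theta,u)$.
\end{abstract}

\maketitle

\section{Introduction}

We consider the Chern-Simons-Schr\"odinger equation
\begin{equation}\label{eq}
-\Delta u+2qu\int_{|x|}^{\infty}\frac{u^2(s)}{s}h_u(s)\,ds+qu\frac{h_u^2(|x|)}{|x|^2}=g(u)\quad\hbox{in }\RD,
\end{equation}
where $q>0$, $u$ is real and radial, and $h_u(r)=\int_0^r su^2(s)\,ds$. It governs radial standing waves of a planar Schr\"odinger field coupled to a Chern-Simons gauge field; see \cite{BHS} and \cite[Section 2]{CDPS} for the model. On the space $H=H^1_r(\RD)$ of radial $H^1$ functions, its energy is
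\[
J_q(u)=\frac12\|\nabla u\|_2^2+\frac q2N(u)-\ird G(u)\,dx,
\qquad
N(u)=\ird u^2\,\frac{h_u^2(|x|)}{|x|^2}\,dx,
\]
where $G(\xi)=\int_0^\xi g(s)\,ds$.

For $q=0$ one has the scalar field equation $-\Delta u=g(u)$, treated by Berestycki \& Lions \cite{BL1,BL2} in dimension at least three and by Berestycki, Gallou\"et \& Kavian \cite{BGK} in the plane. Hirata, Ikoma \& Tanaka \cite{HIT} showed that the following hypotheses suffice for infinitely many radial solutions in the plane.
\begin{itemize}
\item[(g0)] $g:\R\to\R$ is continuous and odd.
\item[(g1)] $\limsup_{\xi\to+\infty}g(\xi)e^{-\alpha\xi^2}\le0$ for every $\alpha>0$.
\item[(g2)] $-\infty<\liminf_{\xi\to0}g(\xi)/\xi\le\limsup_{\xi\to0}g(\xi)/\xi<0$.
\item[(g3)] $G(\zeta_0)>0$ for some $\zeta_0>0$.
\end{itemize}
Under the same hypotheses Cunha, d'Avenia, Pomponio \& Siciliano \cite[Theorem 1.1]{CDPS} obtained the next result. Our purpose is to prove it more simply.

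\begin{theorem}\label{main}
Let $g$ satisfy {\rm(g0)--(g3)} and let $n\ge1$. Then there is $q_n>0$ such that, whenever $0<q<q_n$, equation \eqref{eq} has at least $n$ distinct pairs $\pm u$ of nontrivial classical solutions in $H^1_r(\RD)$.
\end{theorem}

The difficulty is that (g0)--(g3) give no evident bound on Palais-Smale sequences, and the known remedies adapt the critical point theory to this fact. Following Jeanjean \cite{J}, the authors of \cite{HIT} take a dilation parameter $\theta$ as a second variable and construct special Palais-Smale sequences, along which $\theta\to0$ and the Poho\v zaev identity nearly holds. Hirata \& Tanaka \cite{HT} and Ikoma \cite{I} developed this into a deformation theory under a weaker compactness condition. Jeanjean \& Lu \cite{JL} use instead a symmetric version of the monotonicity trick. For recent uses of the first two methods see \cite{LL,JiL}. The proof in \cite{CDPS} combines the special sequences of \cite{HIT} with a cut-off of $N$, in the spirit of \cite{BB,JC,ADP}. It then obtains an $L^2$ bound, uniform in $q$, by a diagonal and rescaling argument with several cases.

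We keep the dilation parameter and the idea of truncating $N$, and we make two changes which, to our knowledge, are new.

The first is to penalize the dilation. If $\cJ_q$ is the truncated energy, we work with
\[
\Phi_q(\theta,u)=\cJ_q\big(u(e^{-\theta}\cdot)\big)+\theta^2 .
\]
The quantity $\Phi_q-\frac12\partial_\theta\Phi_q$ controls both $\theta$ and $\|\nabla u\|_2$, and as a consequence $\Phi_q$ satisfies the \emph{ordinary} Palais-Smale condition. The added term does not involve $u$, so it does not alter the equation. Thus we need no special sequences, no new deformation theory and no monotonicity trick.

The second is to truncate $N$ monotonically. The nonlocal term then remains a nonnegative potential, and a single test function gives the uniform $L^2$ bound (Lemma \ref{bound}).

We also do without the comparison functional of \cite{HIT,CDPS}, the Trudinger-Moser inequality and the construction in \cite[Theorem 10]{BL2}. Besides basic facts on Sobolev spaces and the Laplacian, we quote only the Borsuk-Ulam theorem and the classical deformation lemma.

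Equation \eqref{eq} was first studied for $g(u)=|u|^{p-1}u-\omega u$. In that case Byeon, Huh \& Seok \cite{BHS} proved existence results, Huh \cite{Hu} found infinitely many solutions for $p>5$, and Pomponio \& Ruiz \cite{PR} described the role of $\omega$ for $1<p<3$.

\begin{remark}
Some restriction on $q$ is necessary. As noted in \cite{CDPS}, it follows from \cite[Theorem 1.2]{PR} that for $g(u)=|u|^{p-1}u-u$ with $1<p<3$ there is no nontrivial solution when $q$ is large.
\end{remark}

Section \ref{se:var} checks that critical points of $J_q$ solve \eqref{eq}, and Section \ref{se:main} contains the proof of Theorem \ref{main}. We write $B_R$ for the disc of radius $R$ centred at the origin and $C$ for positive constants whose value may vary. Subscripts indicate parameters on which a constant depends.

\section{Variational deduction of the equation}\label{se:var}

By (g2) we can fix $m,\delta>0$ such that
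\begin{equation}\label{small}
\xi g(\xi)\le-m\xi^2\quad\hbox{for }|\xi|\le2\delta .
\end{equation}
We give $H$ the Hilbert norm $\|u\|^2=\|\nabla u\|_2^2+m\|u\|_2^2$. Each $u\in H$ is a continuous function of $r=|x|>0$, and
\[
ru^2(r)\le2\int_r^\infty s|uu'|\,ds,\qquad |u(r)-u(1)|^2\le|\log r|\int_0^\infty s|u'|^2\,ds .
\]
This gives the radial lemma of Strauss \cite{S} and its counterpart near the origin:
\begin{equation}\label{rad}
u^2(r)\le\frac{C\|u\|^2}{r}\quad(r>0),\qquad u^2(r)\le C\|u\|^2(1+|\log r|)\quad(0<r\le1).
\end{equation}
In particular, weak convergence in $H$ implies pointwise convergence on $\RD\setminus\{0\}$.

Equation \eqref{eq} reads $-\Delta u+qV_uu=g(u)$, where
\[
V_u(r)=\frac{h_u^2(r)}{r^2}+2\int_r^\infty\frac{u^2(s)}{s}h_u(s)\,ds .
\]

\begin{lemma}\label{nonlocal}
For $u\in H$ the function $V_u$ is continuous on $\RD$, and
\begin{equation}\label{V}
0\le V_u(x)\le\frac{C\|u\|^4}{1+|x|^2},\qquad 0\le N(u)\le C\|u\|^6 .
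\end{equation}
Moreover $N\in C^1(H)$ and $N'(u)[v]=2\ird V_u\,uv\,dx$.
\end{lemma}

\begin{proof}
By \eqref{rad}, $h_u(r)\le C\|u\|^2\min\{r,1\}$ and $h_u(r)/r\to0$ as $r\to0$. Hence the integral in $V_u(r)$ is at most $C\|u\|^2\int_0^\infty u^2\,ds\le C\|u\|^4$, and also at most $C\|u\|^2r^{-2}\int_0^\infty su^2\,ds\le C\|u\|^4r^{-2}$. This proves the claims on $V_u$.

Again by \eqref{rad}, the bilinear expression $\beta(u,v)(r)=r^{-1}\int_0^r suv\,ds$ is bounded by $C\|u\|\|v\|$. So $N(u)=\ird u^2\beta(u,u)^2\,dx$ is the diagonal of a bounded $6$-linear form on $H$. It is therefore smooth and bounded by $C\|u\|^6$, and
\[
N'(u)[v]=2\ird uv\,\beta(u,u)^2\,dx+4\ird u^2\beta(u,u)\beta(u,v)\,dx=2\ird V_u\,uv\,dx
\]
by Fubini's theorem.
\end{proof}

As in \cite{BL1}, we may assume that the growth condition is two-sided:
\begin{equation}\label{growth}
|g(\xi)|\le C_\alpha|\xi|e^{\alpha\xi^2}\quad\hbox{for all }\xi\in\R,\ \alpha>0 .
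\end{equation}
If $g\ge0$ on $[\zeta_0,\infty)$, this follows from (g0)--(g2). Otherwise $g(\xi_1)<0$ for some $\xi_1\ge\zeta_0$, and we redefine $g(\xi)$ as $g(\xi_1)\operatorname{sign}\xi$ for $|\xi|>\xi_1$. The new function satisfies (g0)--(g3), \eqref{small} and \eqref{growth}. If $u\in H$ solves the new equation, testing with $v=(|u|-\xi_1)^+\operatorname{sign}u$ and using $V_u\ge0$ gives $\|\nabla v\|_2^2\le0$. Thus $|u|\le\xi_1$, and $u$ solves the original equation.

\begin{lemma}\label{local}
If $u\in H$ and $\|u\|\le K$, then
\begin{equation}\label{dom}
|g(u(x))|\le C_K\big(|u(x)|+|x|^{-1/2}\mathbf 1_{B_1}(x)\big).
\end{equation}
The functionals $u\mapsto\ird G(u)\,dx$ and $J_q$ belong to $C^1(H)$, and the critical points of $J_q$ are classical solutions of \eqref{eq}.
\end{lemma}

\begin{proof}
For $r\ge1$ we have $|u|\le CK$, so $|g(u)|\le C_K|u|$. For $r<1$, \eqref{rad} and \eqref{growth} with $\alpha$ small give $|g(u)|\le C_K(1+|\log r|)^{1/2}r^{-1/4}\le C_Kr^{-1/2}$. This is \eqref{dom}. Since $|x|^{-1/2}\in L^2(B_1)$, dominated convergence shows that $u\mapsto g(u)$ is continuous from $H$ to $L^2(\RD)$, and the $C^1$ property follows.

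By Lemma \ref{nonlocal}, a critical point satisfies $-\Delta u=g(u)-qV_uu\in L^2(\RD)$ against radial test functions, hence against all test functions, by averaging over rotations. So $u\in H^2(\RD)$ is continuous. Then $\Delta u$ is continuous and radial, and $ru'(r)=\int_0^rs\,\Delta u\,ds$ shows that $u\in C^2(\RD)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{se:main}

\subsection{Preliminaries}

Let $\chi(t)=t$ for $t\le1$ and $\chi(t)=2-1/t$ for $t\ge1$. This function is $C^1$ and satisfies
\[
0\le\chi(t)\le2,\qquad 0\le\chi'(t)\le1,\qquad t\chi'(t)\le1\qquad\hbox{for }t\ge0 .
\]
For $q\ge0$ the truncated energy is
\[
\cJ_q(u)=\frac12\|\nabla u\|_2^2+\frac12\chi(qN(u))-\ird G(u)\,dx .
\]
It agrees with $J_q$ on the open set $\{qN<1\}$, and
\begin{equation}\label{der}
\cJ_q'(u)[v]=\ird\nabla u\cdot\nabla v\,dx+q\chi'(qN(u))\ird V_u\,uv\,dx-\ird g(u)v\,dx .
\end{equation}

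\begin{lemma}\label{bound}
If $\|\nabla u\|_2\le K$ and $\|\cJ_q'(u)\|\le1$, then $\|u\|\le C_K$, with $C_K$ independent of $q$.
\end{lemma}

\begin{proof}
We test with the tent-shaped truncation
\[
v=\min\{|u|,(2\delta-|u|)^+\}\operatorname{sign}u\in H .
\]
It satisfies $|\nabla v|\le|\nabla u|$, $uv\ge0$ and, by \eqref{small}, $g(u)v\le-mv^2$. The middle term of \eqref{der} is nonnegative, so
\[
\|v\|\ge\cJ_q'(u)[v]\ge-K^2+m\|v\|_2^2\ge\|v\|^2-2K^2 .
\]
Hence $\|v\|\le1+2K$. By \eqref{rad} there is $R$, depending on $K$ but not on $q$ or $u$, such that $|v|<\delta$ outside $B_R$. In particular $|u|\ne\delta$ there. As $u$ is continuous there and vanishes at infinity, we get $|u|<\delta$, and so $u=v$, outside $B_R$. Thus $u-v\in H^1_0(B_R)$ and $\|\nabla(u-v)\|_2\le2K$. Poincar\'e's inequality now bounds $\|u-v\|$, and with it $\|u\|$.
\end{proof}

The next two lemmas are the usual radial compactness argument (compare \cite{S,BL1,HIT}). Set $f(\xi)=g(\xi)+m\xi$ and $F(\xi)=G(\xi)+m\xi^2/2$.

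\begin{lemma}\label{fatou}
If $w_j\rightharpoonup w$ in $H$, then
\[
\limsup_{j\to\infty}\ird F(w_j)\,dx\le\ird F(w)\,dx,\qquad
\limsup_{j\to\infty}\ird f(w_j)(w_j-w)\,dx\le0 .
\]
\end{lemma}

\begin{proof}
By \eqref{rad} and \eqref{dom}, both $f(w_j)w_j$ and $F(w_j)=\int_0^1f(tw_j)w_j\,dt$ are at most $C/|x|$. By \eqref{rad} and \eqref{small}, both are nonpositive outside a disc independent of $j$. So they have a common integrable majorant, and Fatou's lemma gives the first claim together with $\limsup_j\int f(w_j)w_j\le\int f(w)w$. Finally, $f(w_j)$ is bounded in $L^2$ by \eqref{dom} and converges a.e.\ to $f(w)$, so $\int f(w_j)w\to\int f(w)w$.
\end{proof}

\begin{lemma}\label{compact}
Every bounded sequence $(w_j)$ in $H$ with $\cJ_q'(w_j)\to0$ has a convergent subsequence.
\end{lemma}

\begin{proof}
We may assume that $w_j\rightharpoonup w$. The function $V_{w_j}w_j(w_j-w)$ tends to $0$ a.e. By \eqref{rad} and \eqref{V} it is dominated by $C|x|^{-1}(1+|x|^2)^{-1}\in L^1(\RD)$, so its integral tends to $0$. Taking $u=w_j$ and $v=w_j-w$ in \eqref{der}, we find
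\[
\|w_j-w\|^2=\langle w_j,w_j-w\rangle+o(1)=\ird f(w_j)(w_j-w)\,dx+o(1),
\]
and Lemma \ref{fatou} gives $w_j\to w$.
\end{proof}

\subsection{The minimax scheme}

Let $T_\theta u=u(e^{-\theta}\cdot)$. Then $\|T_\theta u\|\le e^{|\theta|}\|u\|$, and by the density of smooth compactly supported functions the map $T:(\theta,u)\mapsto T_\theta u$ is continuous from $X=\R\times H$ to $H$. Since $N(T_\theta u)=e^{4\theta}N(u)$, the functional
\[
\Phi_q(\theta,u):=\cJ_q(T_\theta u)+\theta^2
=\frac12\|\nabla u\|_2^2+\frac12\chi\big(qe^{4\theta}N(u)\big)-e^{2\theta}\ird G(u)\,dx+\theta^2
\]
belongs to $C^1(X)$. It is invariant under the involution $\iota(\theta,u)=(\theta,-u)$. Writing $w=T_\theta u$ and $t=qN(w)$, we have
\begin{equation}\label{partial}
\partial_u\Phi_q(\theta,u)[v]=\cJ_q'(w)[T_\theta v],\qquad
\frac12\partial_\theta\Phi_q(\theta,u)=t\chi'(t)-\ird G(w)\,dx+\theta .
\end{equation}

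\begin{proposition}\label{PS}
For every $q\ge0$, $\Phi_q$ satisfies the Palais-Smale condition. If $(\theta,u)$ is a critical point with $\Phi_q(\theta,u)\le b$, then $w=T_\theta u$ satisfies $\cJ_q'(w)=0$ and $\|w\|\le C_b$, with $C_b$ independent of $q$.
\end{proposition}

\begin{proof}
By \eqref{partial}, at every point of $X$,
\begin{equation}\label{key}
\Phi_q-\frac12\partial_\theta\Phi_q=\frac12\|\nabla w\|_2^2+\frac12\chi(t)-t\chi'(t)+\theta^2-\theta
\ge\frac12\|\nabla w\|_2^2+\frac12\theta^2-\frac32 .
\end{equation}
Suppose that $\Phi_q(\theta_j,u_j)$ is bounded and $\Phi_q'(\theta_j,u_j)\to0$, and put $w_j=T_{\theta_j}u_j$. By \eqref{key}, $\theta_j$ and $\|\nabla w_j\|_2$ are bounded. Hence
\[
\|\cJ_q'(w_j)\|\le e^{|\theta_j|}\|\partial_u\Phi_q(\theta_j,u_j)\|\to0 .
\]
By Lemmas \ref{bound} and \ref{compact}, $\theta_j$ and $w_j$ converge along a subsequence, and then so does $u_j=T_{-\theta_j}w_j$.

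At a critical point with $\Phi_q\le b$, \eqref{partial} gives $\cJ_q'(w)=0$ and \eqref{key} gives $\|\nabla w\|_2^2\le2b+3$. Lemma \ref{bound} then bounds $\|w\|$.
\end{proof}

It remains to run a symmetric mountain pass argument \cite{AR}, with the lower bound used in the fountain theorem (see \cite[Chapter 3]{W}). We use two classical facts.

\smallskip
\noindent\emph{Borsuk-Ulam theorem.} If $k\ge2$ and $\Omega$ is a bounded symmetric open neighbourhood of $0$ in $\R^k$, then every continuous odd map $\partial\Omega\to\R^{k-1}$ has a zero.

\smallskip
\noindent\emph{Deformation lemma} (\cite[Lemma 3.1]{W}, \cite[Theorem II.3.11]{St}). Let $\Phi$ be a $C^1$ functional on a Hilbert space $X$ that satisfies the Palais-Smale condition and is invariant under a linear isometric involution $\iota$. If $c>0$ is not a critical value, there are $\varepsilon>0$ and a continuous map $\eta:X\to X$ that commutes with $\iota$, fixes each point of $\{\Phi\le0\}$, and sends $\{\Phi\le c+\varepsilon\}$ into $\{\Phi\le c-\varepsilon\}$.

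\begin{proposition}\label{levels}
For every $a>0$ there is $b\ge a$ such that, for all $q\ge0$, $\Phi_q$ has a critical value in $[a,b]$.
\end{proposition}

\begin{proof}
\emph{Step 1: a set on which the energy is high.} Let $\rho=\sqrt{2a+2}$, let $(e_i)_{i\ge1}$ be an orthonormal basis of $H$, and put
\[
\Sigma_k=\{w\in H:\ \|w\|=\rho,\ w\perp e_1,\dots,e_{k-1}\}.
\]
Any sequence with $w_k\in\Sigma_k$ tends weakly to $0$. So, by Lemma \ref{fatou}, we can fix $k\ge2$ such that $\int F(w)\le1$ on $\Sigma_k$. Then
\begin{equation}\label{high}
\cJ_q(w)\ge\frac12\|w\|^2-\ird F(w)\,dx\ge a\quad\hbox{for }w\in\Sigma_k .
\end{equation}

\emph{Step 2: a sphere on which the energy is negative.} Let $\mathbb D$ be the closed unit ball of $\R^k$. For $\sigma\in\mathbb D$ and $M>0$ set
\[
p_\sigma(x)=\sum_{i=1}^k\sigma_i\big((1-|x|^2)^+\big)^i,\qquad z_\sigma=\zeta_0\tanh(Mp_\sigma).
\]
The map $\sigma\mapsto z_\sigma$ is odd and continuous into $H$, and $z_\sigma$ vanishes outside $B_1$. If $\sigma\neq0$, then $p_\sigma$ is a nonzero polynomial on $B_1$, so $p_\sigma\ne0$ a.e.\ in $B_1$. Hence, if $M_j\to\infty$ and $\sigma_j\to\sigma$ in $\partial\mathbb D$, then $|\tanh(M_jp_{\sigma_j})|\to1$ a.e.\ in $B_1$. As $G$ is even, dominated convergence gives
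\[
\ird G\big(\zeta_0\tanh(M_jp_{\sigma_j})\big)\,dx\to\pi G(\zeta_0).
\]
Since $\partial\mathbb D$ is compact, we can therefore fix $M$ such that $\int G(z_\sigma)\ge G(\zeta_0)>0$ for all $\sigma\in\partial\mathbb D$. Next we fix $\theta_0$, independent of $q$, so large that for all $\sigma\in\partial\mathbb D$
\begin{equation}\label{low}
\Phi_q(\theta_0,z_\sigma)\le\frac12\|\nabla z_\sigma\|_2^2+1-e^{2\theta_0}G(\zeta_0)+\theta_0^2<0,
\qquad
\|T_{\theta_0}z_\sigma\|\ge\sqrt m\,e^{\theta_0}\|z_\sigma\|_2>\rho .
\end{equation}

\emph{Step 3: the minimax value.} Let $\gamma_0(\sigma)=(\theta_0,z_\sigma)$ and
\[
\Gamma=\{\gamma\in C(\mathbb D,X):\ \gamma(-\sigma)=\iota\gamma(\sigma),\ \gamma=\gamma_0\hbox{ on }\partial\mathbb D\},
\qquad
c=\inf_{\gamma\in\Gamma}\max_{\mathbb D}\Phi_q\circ\gamma .
\]
Since $\gamma_0\in\Gamma$ and $\Phi_q\le\Phi_0+1$, we have $c\le b:=1+\max_{\mathbb D}\Phi_0\circ\gamma_0$, and $b$ does not depend on $q$.

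For $\gamma\in\Gamma$ the map $\psi=T\circ\gamma:\mathbb D\to H$ is odd and continuous. By \eqref{low}, $\Omega=\{\sigma\in\mathbb D:\|\psi(\sigma)\|<\rho\}$ is a bounded symmetric open neighbourhood of $0$ in $\R^k$, and $\|\psi\|=\rho$ on $\partial\Omega$. The Borsuk-Ulam theorem, applied to $(\langle\psi,e_i\rangle)_{i<k}$, gives $\sigma\in\partial\Omega$ with $\psi(\sigma)\in\Sigma_k$. By \eqref{high}, $\Phi_q(\gamma(\sigma))\ge\cJ_q(\psi(\sigma))\ge a$. Thus $c\ge a$.

Suppose that $c$ is not a critical value. By Proposition \ref{PS} we can take $\varepsilon$ and $\eta$ from the deformation lemma. Choose $\gamma\in\Gamma$ with $\max\Phi_q\circ\gamma\le c+\varepsilon$. Then $\eta\circ\gamma\in\Gamma$ by \eqref{low}, while $\max\Phi_q\circ\eta\circ\gamma\le c-\varepsilon$. This contradicts the definition of $c$.
\end{proof}

\subsection{Conclusion of the proof}

Applying Proposition \ref{levels} $n$ times, we find numbers
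\[
0<a_1\le b_1<a_2\le b_2<\dots<a_n\le b_n,
\]
independent of $q$, such that $\Phi_q$ has a critical point $(\theta_i,u_i)$ with value $c_i\in[a_i,b_i]$ for each $i$. Put $w_i=T_{\theta_i}u_i$. By Proposition \ref{PS} and \eqref{V}, $\cJ_q'(w_i)=0$ and $N(w_i)\le L_n$, where $L_n>0$ does not depend on $q$.

Let $0<q<q_n:=1/L_n$. Then $qN(w_i)<1$, so $w_i$ is a critical point of $J_q$. By Lemma \ref{local}, $\pm w_i$ are classical solutions of \eqref{eq}.

Finally, $\partial_\theta\Phi_q(\theta_i,u_i)=0$ and \eqref{partial} give $\theta_i=\int G(w_i)-qN(w_i)$, so that
\[
c_i=J_q(w_i)+\Big(\ird G(w_i)\,dx-qN(w_i)\Big)^2 .
\]
The right-hand side is an even function of $w_i$ alone and vanishes at $0$. Since $0<c_1<\dots<c_n$, the $2n$ solutions $\pm w_1,\dots,\pm w_n$ are nontrivial and distinct. \qed

\begin{remark}
The number $\theta_i$ is the defect in the Poho\v zaev identity $\int G(w)=qN(w)$ of \eqref{eq}, but the proof never needs that identity. Also, the argument applies to $q=0$ for every $n$. It thus reproves the existence of infinitely many radial solutions of $-\Delta u=g(u)$ in $\RD$, obtained in \cite{HIT}.
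\end{remark}

\begin{thebibliography}{99}

\bibitem{AR} A. Ambrosetti, P. H. Rabinowitz, \emph{Dual variational methods in critical point theory and applications}, J. Funct. Anal. 14 (1973), 349--381.

\bibitem{ADP} A. Azzollini, P. d'Avenia, A. Pomponio, \emph{Multiple critical points for a class of nonlinear functionals}, Ann. Mat. Pura Appl. 190 (2011), 507--523.

\bibitem{BGK} H. Berestycki, T. Gallou\"et, O. Kavian, \emph{\'Equations de champs scalaires euclidiens non lin\'eaires dans le plan}, C. R. Acad. Sci. Paris S\'er. I Math. 297 (1983), 307--310.

\bibitem{BL1} H. Berestycki, P.-L. Lions, \emph{Nonlinear scalar field equations. I}, Arch. Rational Mech. Anal. 82 (1983), 313--345.

\bibitem{BL2} H. Berestycki, P.-L. Lions, \emph{Nonlinear scalar field equations. II}, Arch. Rational Mech. Anal. 82 (1983), 347--375.

\bibitem{BB} M. Berti, P. Bolle, \emph{Periodic solutions of nonlinear wave equations with general nonlinearities}, Comm. Math. Phys. 243 (2003), 315--328.

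\bibitem{BHS} J. Byeon, H. Huh, J. Seok, \emph{Standing waves of nonlinear Schr\"odinger equations with the gauge field}, J. Funct. Anal. 263 (2012), 1575--1608.

\bibitem{CDPS} P. L. Cunha, P. d'Avenia, A. Pomponio, G. Siciliano, \emph{A multiplicity result for Chern-Simons-Schr\"odinger equation with a general nonlinearity}, arXiv:1407.6629.

\bibitem{HIT} J. Hirata, N. Ikoma, K. Tanaka, \emph{Nonlinear scalar field equations in $\R^N$: mountain pass and symmetric mountain pass approaches}, Topol. Methods Nonlinear Anal. 35 (2010), 253--276.

\bibitem{HT} J. Hirata, K. Tanaka, \emph{Nonlinear scalar field equations with $L^2$ constraint: mountain pass and symmetric mountain pass approaches}, arXiv:1803.05139.

\bibitem{Hu} H. Huh, \emph{Standing waves of the Schr\"odinger equation coupled with the Chern-Simons gauge field}, J. Math. Phys. 53 (2012), 063702.

\bibitem{I} N. Ikoma, \emph{Multiplicity of radial and nonradial solutions to equations with fractional operators}, arXiv:1902.02029.

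\bibitem{J} L. Jeanjean, \emph{Existence of solutions with prescribed norm for semilinear elliptic equations}, Nonlinear Anal. 28 (1997), 1633--1659.

\bibitem{JC} L. Jeanjean, S. Le Coz, \emph{An existence and stability result for standing waves of nonlinear Schr\"odinger equations}, Adv. Differential Equations 11 (2006), 813--840.

\bibitem{JL} L. Jeanjean, S.-S. Lu, \emph{Nonlinear scalar field equations with general nonlinearity}, arXiv:1807.07350.

\bibitem{JiL} W. Ji, Y. Luo, \emph{Existence of infinitely many nonradial solutions for $-\Delta u=g(u)$ in $\R^5$}, arXiv:2612.03198.

\bibitem{LL} Q. Lu, S. Liu, \emph{Radial and nonradial solutions for nonlinear scalar field equations and a new proof for certain Gagliardo-Nirenberg type inequality on the plane}, arXiv:2611.02524.

\bibitem{PR} A. Pomponio, D. Ruiz, \emph{A variational analysis of a gauged nonlinear Schr\"odinger equation}, J. Eur. Math. Soc. 17 (2015), 1463--1486.

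\bibitem{S} W. A. Strauss, \emph{Existence of solitary waves in higher dimensions}, Comm. Math. Phys. 55 (1977), 149--162.

\bibitem{St} M. Struwe, \emph{Variational Methods}, 4th ed., Springer, Berlin, 2008.

\bibitem{W} M. Willem, \emph{Minimax Theorems}, Birkh\"auser, Boston, 1996.

\end{thebibliography}

\end{document}
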